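# Exact parameter domains for semilinear boundary problems of composition type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnsen and Runst found a domain of parameters, bounded by a hyperbola, in which $Au+g(u)=f$ has the Besov and Triebel–Lizorkin regularity of the linear problem for all $g\in C_b^\infty(\mathbb R)$. We replace their sufficient condition by a necessary and sufficient one for each individual $g$. The main step characterises the Lipschitz functions $g$ with $g(F^s_{p,q})\subset F^\tau_{p,r}$, for $\tau<s<n/p$ in an explicit range. The same method proves, in every dimension, the conjecture of Bourdaud and Sickel on composition in Triebel–Lizorkin spaces, and its Besov version for $s>n/p$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain. All functions are real-valued, and $E^s_{p,q}$ denotes $B^s_{p,q}(\Omega)$ or $F^s_{p,q}(\Omega)$, with $0<p<\infty$ and $0<q\le\infty$. Consider
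$$Au+g(u)=f\ \text{ in }\Omega,\qquad Tu=0\ \text{ on }\partial\Omega. \tag{1.1}$$
As in [JR], $\{A,T\}$ is a second-order elliptic problem with smooth real coefficients, and $T$ is right invertible and of class $d\in\{1,2\}$.

Call $(s,p)$ *admissible* if $s>d+\max(\frac1p-1,\frac np-n)$. A *solution* means a solution lying in some admissible space. We study direct and inverse regularity:

- **(D)** $g(E^s_{p,q})\subset E^{s-2}_{p,q}$.
- **(I)** Every solution of (1.1) with $f\in E^{s-2}_{p,q}$ belongs to $E^s_{p,q}$.

Put $\nu=n(\frac1p-1)_+$. For $1<s<n/p$ put
$$\alpha=\frac np-s,\qquad \sigma=\frac{n/p}{\alpha+1}\in(1,s).$$
Then $s-2\le\sigma$ if and only if $(s-3)\alpha\le2$.

### Known results

Let $g\in C_b^\infty$ and let $(s,p)$ be admissible. Theorems 2.1 and 2.2 of [JR] give (D) and (I) for $s\ge n/p$. For $1<s<n/p$ they give (D) and (I) provided that $\sigma>\nu$ and $(s-3)\alpha<2$. That paper leaves open the borderline, the necessity of $\sigma>\nu$, and the exact range of (I). It conjectures that $\sigma$ is the sharp smoothness of $g(u)$ for all $p,q$ [JR, Remark 6.1]. The later parametrix theory of [J2] treats nonlinearities of product type.

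Composition estimates with exponent $\sigma>\nu$ are due to Sickel [S1]; see also [RS, Chapter 5]. In [S2, S3] he obtained necessary conditions on general $g$. He also obtained necessary and sufficient conditions for targets $W^m_p$ of integer order when $g$ is a power, a test function or a smooth periodic function.

For composition without loss of smoothness, Bourdaud [B] settled the Sobolev spaces of integer order, and Brezis and Mironescu [BM] treated $W^s_p\cap W^1_{sp}$ for smooth $g$. For $s>1+1/p$ it is conjectured that $g$, with $g(0)=0$, acts on $E^s_{p,q}(\mathbb R^n)\cap L_\infty$ exactly when it belongs locally to $E^s_{p,q}(\mathbb R)$ [BS]. Bourdaud, Moussai and Sickel treated $n=1$ [BMS1, BMS2]. To my knowledge the general case $n\ge2$ has remained open.

### New results

The first theorem removes the restriction $\sigma>\nu$ and proves the conjectured estimate for $1<s<n/p$.

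**Theorem 1.** Let $g\in C_b^\infty(\mathbb R)$ and $\max(1,\nu)<s<n/p$. Then $u\mapsto g(u)$ is bounded from $F^s_{p,\infty}$ to $F^\sigma_{p,r}$ for every $r>0$, and from $B^s_{p,q}$ to $B^\sigma_{p,q/\sigma}$.

The central result concerns individual $g$. Write $g_{y,L}(t)=g(y+Lt)-g(y)$ and
$$\theta=\frac\tau s,\qquad \kappa=\frac{n/p-\tau}{n/p-s}.$$
With $n,p$ fixed, condition $M(s,\tau,r)$ is
$$\|g_{y,L}\|_{F^\tau_{p,r}(-1,1)}\le C\,L^{\theta}(1+|y|+L)^{\kappa-\theta}\qquad\text{for all }y\in\mathbb R,\ L>0.$$

**Theorem 2.** Let $g$ be Lipschitz, $0<q,r\le\infty$, and
$$1+\max(1/p,\nu)<s<n/p,\qquad \max(1,1/p,1/r)<\tau<s.$$
Then $g(F^s_{p,q})\subset F^\tau_{p,r}$ if and only if $M(s,\tau,r)$ holds.

Define
$$\sigma_g=\sup\{\tau\in(\max(1,1/p),s): M(s,\tau,p)\text{ holds}\}.$$

**Theorem 3.** Let $g\in C_b^\infty(\mathbb R)$, let $(s,p)$ be admissible, and let $1<s<n/p$.

(a) If $(s-3)\alpha\le2$, then (D) and (I) hold in both scales, for all $q$.

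(b) Let $(s-3)\alpha\ge2$ and $q>1/(s-2)$. For $F^s_{p,q}$, the properties (D), (I) and $M(s,s-2,q)$ are equivalent. If they fail, some $f\in F^{s-2}_{p,q}$ has solutions, but none in $F^s_{p,q}$.

(c) Let $(s-3)\alpha\ge2$. In both scales and for all $q$, the inclusion $g(E^s_{p,q})\subset E^\tau_{p,q}$ holds for $\tau<\sigma_g$ and fails for $\sigma_g<\tau<s$. Moreover, let $(t,p)$ be admissible with $t\le s$.

- If $t<\sigma_g+2$, every solution with $f\in E^{s-2}_{p,q}$ lies in $E^t_{p,q}$.
- If $t>\sigma_g+2$, some such $f$ has solutions, but none in $E^t_{p,q}$.

**Corollary.** Let $(s,p)$ be admissible, $1<s<n/p$ and $q\ge1$. For the following $g\in C_b^\infty$, each of (D) and (I) holds for $F^s_{p,q}$ exactly when
$$(s-3-\beta)(n/p-s)\le2.$$

| $g$ | $\beta$ |
|---|---|
| nonconstant and periodic | $0$ |
| $(1+y^2)^{-\beta/2}\sin y$ | $0<\beta<1/p$ |
| nonconstant, with $y^kg^{(k)}(y)$ bounded for all $k\ge0$ | $1/p$ |

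For periodic nonconstant $g$ this holds in both scales and for all $q$.

For example, take $H^s$ with $n=12$, where [JR] excludes $4\le s\le5$. For $g=\sin$, regularity fails exactly when $4<s<5$. For $g=\arctan$ it never fails. When $n=13$, it fails for $\arctan$ exactly when $9/2<s<11/2$.

The last theorem gives the optimal class of nonlinearities in the range $s>n/p$ of [JR, Theorem 2.1], for $p,q\ge1$ and $s>1+1/p$.

**Theorem 4.** Let $n\ge1$, $1\le p<\infty$, $1\le q\le\infty$ and $s>1+1/p$. Let $g$ be continuous with $g(0)=0$. For the spaces on $\mathbb R^n$:

(a) $\displaystyle \|g(u)\|_{F^s_{p,q}}\le C\sup_y\|g_{y,1}\|_{F^s_{p,q}(-1,1)}\big(\|u\|_{F^s_{p,q}}+\|u\|^s_{W^1_{sp}}\big)$.

(b) $g$ acts on $F^s_{p,q}\cap L_\infty$ if and only if $g$ belongs locally to $F^s_{p,q}(\mathbb R)$.

(c) If $s>n/p$, then $g$ acts on $B^s_{p,q}$ if and only if $g$ belongs locally to $B^s_{p,q}(\mathbb R)$.

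Theorem 3 leaves (D) and (I) undecided only when $\sigma_g=s-2>\sigma$ and the space is $B^s_{p,q}$ with $q\ne p$, or $F^s_{p,q}$ with $q\le1/(s-2)$.

## 2. Tools

We may assume $g(0)=0$ and $\overline\Omega\subset(-1,1)^n$. Using Rychkov's universal extension operator [R] and a cutoff, we regard functions on $\Omega$ as functions supported in $[-1,1]^n$. Functions without this support condition occur only in Section 7, where $p\ge1$. Fix an integer $m>s+1$ and put $N=m^{2m+1}$.

For $j\ge0$, let $Q$ be the dyadic cube of side $\ell_Q=2^{-j}$ containing $x$. Set
$$o_j^kf(x)=\inf_{\deg P\le k}\frac1{|3Q|}\int_{3Q}|f-P|.$$
For a continuous function on an interval $I$, set
$$\omega^k(f,I)=\inf_{\deg P\le k}\sup_I|f-P|,$$
$$S_I^kf(x)=\big\|t^{-\tau}\omega^k(f,I\cap[x\pm t])\big\|_{L_r((0,\infty),dt/t)},\qquad [f]_{k,I}=\|S_I^kf\|_{L_p(I)}.$$
Here $[x\pm t]=[x-t,x+t]$. Let $X_r$ mean $L_p(\ell_r)$ in the $F$-scale and $\ell_r(L_p)$ in the $B$-scale. We use the following facts.

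**(F1)** For all $\tau,r,k$,
$$\|f\|_{E^\tau_{p,r}}\lesssim\|f\|_{\max(1,p)}+\|2^{j\tau}o_j^kf\|_{X_r}.$$
This follows from the characterisation by local means [T2, 2.4.6, 2.5.3], with a kernel that annihilates polynomials of degree at most $k$. The reverse inequality holds if $k\ge\tau>\nu$ and $r\ge1$ [T2, 3.5.1].

**(F2)** On a fixed compact interval $I$, if $k\ge\tau>\max(1/p,1/r)$, then
$$\|f\|_{F^\tau_{p,r}(I)}\approx\sup_I|f|+[f]_{k,I}$$
[T2, 3.5.1, 5.2.1]. Also, by scaling,
$$[g_{y,L}]_{k,[-1,1]}=L^{\tau-1/p}[g]_{k,[y\pm L]}. \tag{2.1}$$

**(F3)** If $f\in L_1(\mathbb R^n)$ and $\tau>\max(1/p,1/r)$, then
$$\int\|f(\cdot,x')\|_{F^\tau_{p,r}(\mathbb R)}^p\,dx'\lesssim\|f\|^p_{F^\tau_{p,r}(\mathbb R^n)}.$$
Indeed, the Littlewood–Paley pieces $f_j(\cdot,x')$ have spectra in $|\xi|\le C2^j$. The dyadic ball criterion [RS, 2.3.2] bounds the norm of their sum by $C\|2^{j\tau}f_j(\cdot,x')\|_{L_p(\ell_r)}$. When this is finite, the series converges uniformly on the line, because $\tau>1/p$. Its sum equals $f$ at Lebesgue points. Now integrate in $x'$.

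**(F4)** If $D_Q\subset Q$ and $|D_Q|\ge|Q|/2$ for dyadic cubes $Q$, then
$$\|(a_Q1_Q)_Q\|_{L_p(\ell_r)}\lesssim\|(a_Q1_{D_Q})_Q\|_{L_p(\ell_r)}$$
[FJ, Proposition 2.7].

**(F5)** On $\Omega$ or a bounded interval, for $t>0$ and $0<\vartheta<1$,
$$\|f\|_{F^{\vartheta t}_{p,r}}\lesssim\|f\|_{E^t_{p,q}}^\vartheta\|f\|_\infty^{1-\vartheta}.$$
This follows from $L_\infty\subset B^0_{p,\infty}$ and real interpolation [T1, 3.3.6].

Let $P_Q$ be the Taylor polynomial of $u$ of degree $m$, averaged against a fixed bump rescaled to $Q$ [BrS, §4.1]. The map $u\mapsto P_Q$ is a linear projection, and $\sup_{3Q}|P_Q|\lesssim|Q|^{-1}\int_{3Q}|u|$. Moreover, $\nabla P_Q$ is the averaged Taylor polynomial of $\nabla u$ of degree $m-1$. Thus $P_Q$ and $\nabla P_Q$ approximate $u$ and $\nabla u$ in $L_1(3Q)$ optimally up to a constant. Put $\lambda_Q=\sup_{3Q}|\nabla P_Q|$.

If $\deg\Pi\le N$, then $\deg(\Pi\circ P_Q)\le mN$. Hence, on $Q$,
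$$o_j^{mN}(g(u))\lesssim\operatorname{Lip}(g)\,o_j^mu+\omega^N(g,P_Q(3Q)). \tag{2.2}$$

## 3. Proof of Theorem 1

Put $\Lambda u(x)=\sup_{Q\ni x}\lambda_Q$ and $U=\sup_j2^{js}o_j^mu$. The operator $\Lambda$ is sublinear, $\Lambda u$ vanishes outside a fixed cube, and $\Lambda u\lesssim\|\nabla u\|_\infty$. By (F1), $\|U\|_p\lesssim\|u\|_{F^s_{p,\infty}}$.

Since $o_j^mu$ is constant on each cube of side $2^{-j}$, we have $o_j^mu\le2^{j\alpha}\|U\|_p$. Compare each $P_Q$ with the polynomial of its parent cube and telescope. This gives
$$\begin{aligned}\Lambda u&\lesssim\|u\|_1+\sum_{j\ge0}2^jo_j^mu\\&\lesssim\|u\|_1+\sum_{j\ge0}\min\big(2^{-j(s-1)}U,\ 2^{j(\alpha+1)}\|U\|_p\big)\\&\lesssim\|u\|_1+U^{1/\sigma}\|U\|_p^{1-1/\sigma}.\end{aligned}$$
The last step is Hedberg's device of splitting the sum where the two terms agree. Thus $\Lambda:F^s_{p,\infty}\to L_{\sigma p}$ is bounded.

The number $1/(\sigma p)=1/p-(s-1)/n$ is affine in $s$. By real interpolation, $\Lambda$ is therefore bounded from $B^s_{p,q}$ to the Lorentz space $L_{\sigma p,q}$.

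By (2.2), Taylor's formula and the boundedness of $g$,
$$o_j^{mN}(g(u))\lesssim o_j^mu+2^{-j\sigma}b_j,\qquad b_j=2^{j\sigma}\min(1,2^{-j}\Lambda u)^{N+1}.$$
Summing geometric series gives $\|(b_j)\|_{\ell_r}\lesssim(\Lambda u)^\sigma$ for every $r>0$. Also
$$\|b_j\|_p^p\lesssim\sum_{k\le j}2^{(k-j)(N+1-\sigma)p}\,2^{k\sigma p}|\{\Lambda u>2^k\}|,$$
so that $\|b_j\|_{\ell_{q/\sigma}(L_p)}\lesssim\|\Lambda u\|^\sigma_{L_{\sigma p,q}}$.

For $\tau\le\sigma$ and $\max(\tau,\nu)<s'<s$, (F1) now gives
$$\begin{aligned}\|g(u)\|_{F^\tau_{p,r}}&\lesssim\|u\|_{F^{s'}_{p,\infty}}+\|\Lambda u\|_{L_{\sigma p}}^\sigma,\\ \|g(u)\|_{B^\tau_{p,q/\sigma}}&\lesssim\|u\|_{F^{s'}_{p,\infty}}+\|\Lambda u\|_{L_{\sigma p,q}}^\sigma.\end{aligned} \tag{3.1}$$
Taking $\tau=\sigma$ proves the theorem. ∎

## 4. Two inequalities

From now on $G_g=(S^N_{\mathbb R}g)^p$, and $0\cdot\infty=0$. The first lemma is a chain rule in which only the two extreme terms appear.

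**Lemma 5.** Let $g$ be Lipschitz, $1<\tau\le m$, and put
$$W_j(x)=\omega^N\big(g,[u(x)\pm C2^{-j}|\nabla u(x)|]\big)$$
with a suitable $C=C(m,n)$. Then
$$\|g(u)\|_{E^\tau_{p,r}}\lesssim\operatorname{Lip}(g)\,\mathcal N(u)+\|2^{j\tau}W_j\|_{X_r}.$$
Here $\mathcal N(u)=\|u\|_{F^{s'}_{p,\infty}}$ for any $s'$ with $\max(\tau,1+\nu)<s'\le m$. If $p,r\ge1$, one may instead take $\mathcal N(u)=\|u\|_{E^\tau_{p,r}}$. In the $F$-scale,
$$\|2^{j\tau}W_j\|_{X_r}^p\lesssim\int|\nabla u|^{\tau p}G_g(u)\,dx. \tag{4.1}$$

*Proof.* Put
$$e_Q=\frac1{|3Q|}\int_{3Q}\big(|u-P_Q|+\ell_Q|\nabla u-\nabla P_Q|\big).$$
On $Q$ we have $e_Q\lesssim o_j^mu+2^{-j}o_j^{m-1}\nabla u$. By (F1), terms bounded by $Ce_Q$ contribute at most $C\mathcal N(u)$. It remains to estimate the last term of (2.2).

By the Remez inequality there is $c=c(m,n)>0$ such that $|\nabla P_Q|\ge2c\lambda_Q$ on at least three quarters of $Q$. Put $\delta=3^{-n}c/4$. If $e_Q\ge\delta\ell_Q\lambda_Q$, then
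$$\omega^N(g,P_Q(3Q))\lesssim\operatorname{Lip}(g)\,\ell_Q\lambda_Q\lesssim\operatorname{Lip}(g)\,e_Q.$$

Otherwise, Chebyshev's inequality gives a set $D_Q\subset Q$ with $|D_Q|\ge|Q|/2$ on which
$$|\nabla u|\ge c\lambda_Q,\qquad |u-P_Q|\le c\ell_Q\lambda_Q.$$
For $x\in D_Q$ it follows that $P_Q(3Q)\subset[u(x)\pm C\ell_Q|\nabla u(x)|]$. Hence $\omega^N(g,P_Q(3Q))\le W_j(x)$.

Now apply (F1), together with (F4) in the $F$-scale and $|Q|\le2|D_Q|$ in the $B$-scale. Finally, $\omega^N$ is monotone in the interval, so
$$\|2^{j\tau}W_j(x)\|_{\ell_r}\lesssim|\nabla u(x)|^\tau S^N_{\mathbb R}g(u(x)).$$
This gives (4.1). ∎

The second lemma estimates the integral in (4.1) along lines. Splitting into intervals of monotonicity is customary in this subject, as in [BMS1]. Here the intervals are chosen separately for each size of the derivative. Let $\mathcal M$ be the Hardy–Littlewood maximal operator on $\mathbb R$.

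**Lemma 6.** Let $a,s>1$ and $b,c_0,K\ge0$. Let $G\ge0$ be a Borel function with
$$\int_{[y\pm L]}G\le L^{1-a+a/s}(1+|y|+L)^b+c_0L\qquad(y\in\mathbb R,\ L>0).$$
Let $v,w\in C^1(\mathbb R)$, with $\operatorname{supp}v\subset[-1,1]$ and $|w|,|w'|\le K$. Put
$$V(x)=\sup\{|I|^{1-s}\omega^m(v',I):x\in I\subset[-3,3]\}.$$
Then
$$\int_{\{|v'|>8K\}}|v'|^aG(v+w)\lesssim\int_{-3}^3V^{a/s}(1+K+\mathcal Mv)^b+c_0\int|v'|^a.$$

*Proof.* The domain of integration is covered by the compact sets
$$Z_k=\{2^k\le|v'|\le2^{k+1}\},\qquad k\in\mathbb Z,\quad 2^k>4K.$$
Fix a small $\varepsilon=\varepsilon(m)\le1/8$.

*Step 1: a covering.* Let $x\in Z_k$. The function $v'$ vanishes on a subinterval of $[x\pm2]$ of length one. By equivalence of norms on polynomials, $\omega^m(v',[x\pm2])\ge c2^k$.

The function $t\mapsto\omega^m(v',[x\pm t])$ is continuous and vanishes at $0$. So some open interval $I\subset[-3,3]$ centred at $x$ satisfies
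$$\omega^m(v',I)=\varepsilon2^k.$$
Choose a minimal finite subcover $\mathcal I_k$ of $Z_k$ by such intervals. Each point lies in at most two of its members.

*Step 2: one interval.* Let $I\in\mathcal I_k$. Choose a polynomial $P$ of degree at most $m+1$ with $|v'-P'|\le\varepsilon2^k$ and $|v-P|\le\varepsilon2^k|I|$ on $I$. Then $\sup_I|P'|\ge\frac782^k$. Markov's inequality gives
$$2^k|I|\lesssim\sup_I|P|\lesssim\frac1{|I|}\int_I|v|+\varepsilon2^k|I|.$$
For small $\varepsilon$ the last term can be absorbed, and so
$$2^k|I|+\sup_I|v|\lesssim\inf_I\mathcal Mv. \tag{4.2}$$

Markov's inequality for $P'$ also gives an interval $I'\subset I$ with $|I'|\ge c|I|$ on which $|P'|\ge\frac582^k$. Therefore
$$|v'|\ge2^{k-1}\quad\text{on }I'. \tag{4.3}$$

The set $\{x\in I:\frac782^k\le|P'(x)|\le\frac{17}82^k\}$ contains $Z_k\cap I$ and has at most $C(m)$ components. On each component, $2^{k-1}\le|(v+w)'|\le2^{k+2}$. Change variables on each of them, and use (4.2) and the hypothesis with $L=2^{k+2}|I|$. With $V_{k,I}=2^k|I|^{1-s}$, the result is
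$$\int_{Z_k\cap I}|v'|^aG(v+w)\lesssim|I|\,V_{k,I}^{a/s}\inf_I(1+K+\mathcal Mv)^b+c_02^{ka}|I|. \tag{4.4}$$

*Step 3: summation.* By (4.3), $\sum_{k,I}2^{ka}1_{I'}\lesssim|v'|^a$. This handles the last term of (4.4).

Let $I''$ be the middle third of $I'$. Since $|I''|\approx|I|$, it remains to prove
$$\sum_k\sum_{I\in\mathcal I_k}V_{k,I}^{a/s}1_{I''}(x)\lesssim V(x)^{a/s}. \tag{4.5}$$
Suppose the sum is not empty. By (4.3), among the pairs with $x\in I''$ there is one, $(k_0,I_0)$, with largest $k$.

Let $(k,I)$ be another such pair with $k\le k_0-3$. At the centre of $I$ we have $|v'|\le2^{k_0-2}$, so this centre lies outside $I_0'$. But $I$ meets $I_0''$. Hence $|I|\gtrsim|I_0|$, and
$$V_{k,I}\lesssim2^{k-k_0}V_{k_0,I_0}.$$
Each $k$ contributes at most two intervals, and $V_{k,I}\le V(x)/\varepsilon$ whenever $x\in I$. Summing the geometric series proves (4.5). ∎

## 5. Proof of Theorem 2

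Write $Y=1+|y|+L$ and $p^*=n/\alpha>1$. Note that $\theta<1<\kappa$, and that
$$b:=(\kappa-\theta)p=(1-\theta)p^*,\qquad \sup_{[-1,1]}|g_{y,L}|\lesssim L\le L^\theta Y^{\kappa-\theta}. \tag{5.1}$$

### An equivalent condition

Condition $M(s,\tau,r)$ is equivalent to
$$\int_{[y\pm L]}G_g\lesssim L^{1-\tau p+\theta p}\,Y^b\qquad(y\in\mathbb R,\ L>0). \tag{5.2}$$
That (5.2) implies $M$ follows from (F2), (2.1), (5.1) and $S^N_Ig\le S^N_{\mathbb R}g$.

Conversely, assume $M$ and let $z\in[y\pm L]$. The radii $t\le L$ contribute at most $S^N_{[y\pm2L]}g(z)$ to $S^N_{\mathbb R}g(z)$. This part is controlled by $M$, (F2) and (2.1).

For $L\le t\le Y$, condition $M$ and (F2) give $\omega^N(g,[z\pm t])\lesssim t^\theta Y^{\kappa-\theta}$. For $t\ge Y$ we use the Lipschitz bound $Ct$. Since $\tau>1$, these two ranges contribute at most $CL^{\theta-\tau}Y^{\kappa-\theta}$. This proves (5.2).

### Sufficiency

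Let $v\in F^s_{p,\infty}\subset L_{p^*}$, and let $w\in C^1$ with $|w|,|\nabla w|\le K$. By (F3), the restriction of $v$ to almost every line parallel to a coordinate axis lies in $F^s_{p,\infty}(\mathbb R)\subset C^1$. By (F2), with $(s-1,\infty)$ in place of $(\tau,r)$, its norm controls $\|V\|_{L_p(-3,3)}$.

Apply Lemma 6 on these lines, with $a=\tau p$ and $c_0=0$. Then use Hölder's inequality with exponents $1/\theta$ and $1/(1-\theta)$, and the maximal theorem in $L_{p^*}$. Summing over the coordinate directions gives
$$\int_{\{|\nabla v|>8\sqrt nK\}}|\nabla v|^{\tau p}G_g(v+w)\lesssim\|v\|_{F^s_{p,\infty}}^{\theta p}(1+K+\|v\|_{p^*})^b. \tag{5.3}$$
With $w=0$ and $K=0$, Lemma 5 now shows that $g(v)\in F^\tau_{p,r}$.

We record a consequence for later use. If $g\in C_b^\infty$, then $G_g$ is bounded, so the set $\{|\nabla v|\le8\sqrt nK\}$ contributes at most $C_K$ to (4.1). On its complement, $|\nabla(v+w)|\le2|\nabla v|$. Thus $M(s,\tau,r)$ implies
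$$\|g(v+w)\|_{F^\tau_{p,r}}\le C_{v,K}\big(1+\|w\|_{F^{s'}_{p,\infty}}\big),\qquad\max(\tau,1+\nu)<s'\le s. \tag{5.4}$$

### Necessity

For the boundary problem we need counterexamples that survive perturbation. The next lemma recovers $g$ from $g\circ\phi$.

**Lemma 7.** Let $I$ be a compact interval with $|I|\le1$. Suppose that on $I$
$$0<\lambda/2\le\phi'\le2\lambda,\qquad|\phi'(x)-\phi'(z)|\le\lambda|x-z|^{1/2}.$$
Then, with a constant depending on $\operatorname{Lip}(g)$,
$$\lambda^{\tau p-1}[g]^p_{N,\phi(I)}\lesssim[g\circ\phi]_{m,I}^p+[\phi]_{m,I}^p+|I|(\lambda|I|)^p.$$

*Proof.* Let $I_1\subset I$ be an interval of length $t$. Put $J_1=\phi(I_1)$ and $\psi=\phi^{-1}$. Every Lipschitz function $f$ on $I_1$ satisfies
$$\omega^{mk}(f\circ\psi,J_1)\le\omega^m(f,I_1)+C\operatorname{Lip}(f)\,\omega^k(\psi,J_1). \tag{5.5}$$
To see this, let $P$ and $\Pi$ be best approximations to $f$ and $\psi$. Then $\Pi(J_1)\subset2I_1$, and $|P'|\lesssim\operatorname{Lip}(f)$ on $2I_1$. So $P\circ\Pi$ gives (5.5).

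Let $\lambda_0$ be a value of $\phi'$ on $I_1$, and take $f(x)=x-\phi(x)/\lambda_0$. Then $\operatorname{Lip}(f)\le2t^{1/2}$ on $I_1$, and $\psi(y)=y/\lambda_0+f(\psi(y))$. Hence, for $k\ge1$,
$$\omega^{mk}(\psi,J_1)\le2\lambda^{-1}\omega^m(\phi,I_1)+Ct^{1/2}\omega^k(\psi,J_1).$$
Start from $\omega^1(\psi,J_1)\le t$ and iterate $2m$ times. Then apply (5.5) with $f=g\circ\phi$. Since $N=m^{2m+1}$, this gives
$$\omega^N(g,J_1)\lesssim\omega^m(g\circ\phi,I_1)+\omega^m(\phi,I_1)+\lambda|I_1|^{m+1}.$$

For all $t>0$ we have $\phi(I)\cap[\phi(x)\pm\lambda t/2]\subset\phi(I\cap[x\pm t])$. Therefore
$$\lambda^\tau S^N_{\phi(I)}g(\phi(x))\lesssim S_I^m(g\circ\phi)(x)+S_I^m\phi(x)+\lambda|I|^{m+1-\tau}.$$
Integrate the $p$th power over $I$. ∎

Let $\mathcal C=C^{1,1/2}(\overline\Omega)$. The following proposition completes the proof of Theorem 2.

**Proposition 8.** Under the hypotheses of Theorem 2, suppose that $M(s,\tau,r)$ fails. Then there is $v\in F^s_{p,q}$, compactly supported in $\Omega$, with $g(v)\notin F^\tau_{p,r}$. If $g\in C_b^\infty$, then moreover $g(v+w)\notin F^\tau_{p,r}$ for every $w\in\mathcal C\cap F^\tau_{p,r}$.

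*Proof.* We combine Dahlberg's locally linear bumps [D] with the comb-shaped test functions of Igari and Bourdaud (see [B]).

Take $\eta_j=c2^{-j}\le1$ and disjoint cubes $x_j+[-3\eta_j,3\eta_j]^n$ inside a compact subset of $\Omega$. Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ on all of them. Choose $y_j,L_j$ with
$$\|g_{y_j,L_j}\|_{F^\tau_{p,r}(-1,1)}\ge j\,\eta_j^{\tau-n/p}L_j^\theta Y_j^{\kappa-\theta}. \tag{5.6}$$
Suppressing the index $j$, put
$$\rho=\eta Y^{-1/\alpha},\qquad h=\rho(L/Y)^{1/s},\qquad\lambda=8L/h.$$

Take $\chi\in C_c^\infty((-3,3)^n)$ equal to $1$ on $[-2,2]^n$. Take $\Psi\in C_c^\infty((-\frac12,\frac12)^n)$ equal to $8x_1$ on $[-\frac14,\frac14]^n$. Define
$$v_j(x_j+x)=y\,\chi(x/\rho)+L\sum_{z\in\mathbb Z^n,\ |z|_\infty\le\rho/h}\Psi(x/h-z).$$
Since $s>\nu$, atoms for $B^s_{p,\min(p,q)}\subset F^s_{p,q}$ need no moment conditions [T3, §1.5]. Thus
$$\|v_j\|_{F^s_{p,q}}\lesssim|y|\rho^\alpha+Lh^{-s}\rho^{n/p}\le2Y\rho^\alpha=2\eta_j^\alpha.$$
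Hence $v=\sum_jv_j\in F^s_{p,q}$.

Suppose that $g(v+w)\in F^\tau_{p,r}$, where either $w=0$, or $g\in C_b^\infty$ and $w$ is as stated. In the second case $\|g_{y,L}\|_{F^\tau_{p,r}(-1,1)}\lesssim L+L^m$. So (5.1) and (5.6) force $L_j\to\infty$, and then $\lambda_j\to\infty$.

There are $\approx(\rho/h)^n$ disjoint cubes $I\times Q'$ of side $h/2$ on which $v=v_j$ is affine in $x_1$, with slope $\lambda$ and range $[y\pm2L]$. For large $j$ and $x'\in Q'$, the function $\phi=(v+w)(\cdot,x')$ satisfies the hypotheses of Lemma 7 on $I$. Also $\phi(I)\supset[y\pm L]$ and $[\phi]_{m,I}=[w(\cdot,x')]_{m,I}$.

Integrate Lemma 7 over $x'$ and sum over the cubes. The quantity $[f]^p_{m,I}$ is superadditive in $I$, so (F2) and (F3) give
$$\rho^nh^{-1}\lambda^{\tau p-1}[g]^p_{N,[y\pm L]}\lesssim\|\zeta g(v+w)\|^p_{F^\tau_{p,r}}+\|\zeta w\|^p_{F^\tau_{p,r}}+\rho^nL^p.$$
The right side is bounded in $j$, because $\rho^{n/p}L\le\rho^\alpha Y\le1$. By (2.1),
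$$[g_{y,L}]_{N,[-1,1]}\lesssim h^\tau\rho^{-n/p}=\eta^{\tau-n/p}L^\theta Y^{\kappa-\theta}.$$
Together with (F2) and (5.1), this contradicts (5.6). ∎

## 6. The boundary problem

The linear theory [J1], [JR, §4.1.2] provides a parametrix $R$ that is bounded from $E^{s-2}_{p,q}$ to $E^s_{p,q}$ for all admissible parameters. It satisfies $TR=0$. Both $AR-I$ and, on $\ker T$, $RA-I$ have range in $C^\infty(\overline\Omega)$. We may take $R$ real. In particular, $R$ is compact on $L_2$ and maps $L_\infty$ into $W^2_{p_1}$ for every $1<p_1<\infty$, hence into $\mathcal C$.

As in [JR, §4.2], applying $R$ shows that every solution with $f\in E^{s-2}_{p,q}$ has the form
$$u=v+w,\qquad v\in Rf+C^\infty(\overline\Omega)\subset E^s_{p,q},\qquad w=-Rg(v+w). \tag{6.1}$$

**Lemma 9.** Let $g\in C_b^\infty$ and $v\in L_1$. Let $(t,p)$ be admissible and $0<s'<t$. Suppose that for every $K$,
$$\|g(v+z)\|_{E^{t-2}_{p,q}}\le C_K\big(1+\|z\|_{F^{s'}_{p,\infty}}\big)\quad\text{whenever }z\in E^t_{p,q},\ \|z\|_{\mathcal C}\le K. \tag{6.2}$$
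Then every solution of $w=-Rg(v+w)$ belongs to $E^t_{p,q}$.

*Proof.* By compactness there is a finite-rank operator $R_1$, with range in $C_c^\infty(\Omega)$, such that $\operatorname{Lip}(g)\|R-R_1\|_{L_2\to L_2}\le\frac12$. The map
$$\Phi(z)=-Rg(v+z)+R_1\big(g(v+z)-g(v+w)\big)$$
is a contraction of $L_2$ with fixed point $w$. Since $g$ is bounded, the range of $\Phi$ is bounded in $\mathcal C$, and the $R_1$ term is bounded in $E^t_{p,q}$.

Let $z_0=0$ and $z_{k+1}=\Phi(z_k)$. By (6.2) and (F5),
$$\|z_{k+1}\|_{E^t_{p,q}}\le C+C\|z_k\|_{E^t_{p,q}}^{s'/t}.$$
Thus $(z_k)$ is bounded in $E^t_{p,q}$ and converges to $w$ in $L_2$. The Fatou property gives $w\in E^t_{p,q}$. ∎

### Proof of Theorem 3

**(a)** Property (D) follows from Theorem 1.

Let $(t,p)$ be admissible with $t\le\min(s,\sigma+2)$, and choose $s'\in(\max(t-2,\nu),t)$. Decompose a solution as in (6.1). We have $\Lambda(v+z)\le\Lambda v+\Lambda z$, where $\Lambda z\lesssim K$ is supported in a fixed cube. So (3.1) gives (6.2), and Lemma 9 gives $u\in E^t_{p,q}$. The case $t=s$ is (I).

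**(b)** Admissibility and $s>1$ imply $s>1+\nu$ and $\alpha<n-1$. Thus $s-2\ge\sigma>\max(1,1/p)$, and Theorem 2 applies. It shows that (D) is equivalent to $M(s,s-2,q)$. If this condition holds, then (5.4) and Lemma 9 give (I).

If it fails, take $v$ from Proposition 8. Schauder's fixed point theorem in $C(\overline\Omega)$ gives $w$ with $w=-Rg(v+w)$. Then $u=v+w$ lies in the admissible space $W^d_{p_1}$ for some $p_1>1$. It solves (1.1) with
$$f=Av+(I-AR)g(u)\in F^{s-2}_{p,q}.$$
By (6.1), every solution $\tilde u$ with this datum satisfies $\tilde u-u\in\mathcal C$, hence $\tilde u-v\in\mathcal C$. If $\tilde u\in F^s_{p,q}$, then both $\tilde u-v$ and $g(\tilde u)=f-A\tilde u$ belong to $F^{s-2}_{p,q}$. This contradicts Proposition 8.

**(c)** Theorems 1 and 2 give $\sigma_g\ge\sigma$. We first show that $M$ is stable under small changes of $s$.

Let $\max(1,1/p)<\tau_2<\tau_1<s$ and $\vartheta=\tau_2/\tau_1$. Let $\theta_i,\kappa_i$ be the exponents belonging to $(s_i,\tau_i)$. By (F5) and the Lipschitz bound, $M(s_1,\tau_1,p)$ implies
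$$\|g_{y,L}\|_{F^{\tau_2}_{p,p}(-1,1)}\lesssim L^{\vartheta\theta_1+1-\vartheta}\,Y^{\vartheta(\kappa_1-\theta_1)}.$$
Since $Y\ge\max(1,L)$, this implies $M(s_2,\tau_2,p)$ provided that
$$\vartheta\theta_1+1-\vartheta\ge\theta_2,\qquad\vartheta\kappa_1+1-\vartheta\le\kappa_2.$$
At $s_1=s_2=s$ both inequalities are strict, because then $\theta_2=\vartheta\theta_1$ and $\kappa_2=\vartheta\kappa_1+(1-\vartheta)n/(p\alpha)$. So they hold for all $s_1,s_2$ near $s$.

Consequently, for fixed $\tau$ and all $s_1$ near $s$, condition $M(s_1,\tau,p)$ holds if $\max(1,1/p)<\tau<\sigma_g$ and fails if $\sigma_g<\tau<s$. The mapping assertions now follow from Theorem 2 and the elementary embeddings, taking $s_1<s$ and $s_1>s$ respectively.

It remains to treat solutions. The case $t\le\sigma+2$ was proved in (a).

If $\sigma<t-2<\sigma_g$, choose $\tau\in(t-2,\min(t,\sigma_g))$ and then $s_1<s$ close to $s$. Apply (5.4) for $(s_1,\tau,p)$, with $\max(\tau,1+\nu)<s'<\min(t,s_1)$. This gives (6.2), and hence $u\in E^t_{p,q}$.

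If $t-2>\sigma_g$, choose $\tau\in(\sigma_g,t-2)$ and $s_1>s$ close to $s$. Repeat the construction in (b), using Proposition 8 for $(s_1,\tau,p)$. It gives $f\in E^{s-2}_{p,q}$. A solution $\tilde u\in E^t_{p,q}$ would have $\tilde u-v\in\mathcal C\cap F^\tau_{p,p}$ and $g(\tilde u)\in F^\tau_{p,p}$, which is impossible. ∎

### Proof of the Corollary

By Theorem 3(a) we may assume $(s-3)\alpha>2$. Let $\tau,r$ be as in Theorem 2, and write $\langle y\rangle=1+|y|$.

For nonconstant periodic $g$ we have $G_g\approx1$, since $g$ is not a polynomial on two periods.

For $g=(1+y^2)^{-\beta/2}\sin y$, the quantity $\omega^N(g,[y\pm t])$ is $O(\langle y\rangle^{-\beta}\min(1,t)^{N+1})$ when $t\le\langle y\rangle/2$, and is $O(1)$ always. It is at least $c\langle y\rangle^{-\beta}$ when $t\ge(N+2)\pi$, because $g$ then takes values of that size with alternating signs at $N+2$ points. As $\beta<\tau$, we get $G_g\approx\langle y\rangle^{-\beta p}$.

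In the third case, $\omega^N(g,[y\pm t])\lesssim\min(1,t/\langle y\rangle)^{N+1}$. So $0<G_g\lesssim\langle y\rangle^{-\tau p}$, and $G_g$ is integrable.

In all three cases $G_g$ is bounded, which gives (5.2) for $L\le1$. For $L\ge1$,
$$\sup_y\int_{[y\pm L]}G_g\approx\int_{-L}^LG_g\approx L^{1-\beta p}.$$
Thus (5.2) holds exactly when $\tau-\beta\le\kappa$. For $\tau=s-2$ we have $\kappa=1+2/\alpha$, and Theorem 3(b) gives the assertion.

We also obtain $\sigma_g=(n/p+\beta\alpha)/(\alpha+1)$. For periodic $g$ this equals $\sigma$, so Theorem 3(c) covers both scales and all $q$. ∎

## 7. Proof of Theorem 4

Let $G\ge0$ be a Borel function with $\sup_y\int_{[y\pm1]}G\le1$. Since $1-sp+p<0$, we have $\int_{[y\pm L]}G\lesssim L^{1-sp+p}+L$. Apply Lemma 6 along lines as in Section 5, with $a=sp$, $b=K=0$ and $c_0=1$. By homogeneity in $G$,
$$\int|\nabla u|^{sp}G(u)\,dx\lesssim\Big(\sup_y\int_{[y\pm1]}G\Big)\Big(\|u\|^p_{F^s_{p,\infty}}+\|u\|^{sp}_{W^1_{sp}}\Big) \tag{7.1}$$
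for $u$ supported in $[-1,1]^n$.

For general $u$, take $\zeta\in C_c^\infty((-1,1)^n)$ equal to $1$ near $[-\frac12,\frac12]^n$. Apply (7.1) to $\zeta(\cdot-z)u$ and sum over $z\in\mathbb Z^n$. The localisation inequality
$$\sum_z\|\zeta(\cdot-z)u\|^p_{F^s_{p,\infty}}\lesssim\|u\|^p_{F^s_{p,\infty}}$$
[T2, 2.4.7] shows that (7.1) holds on $\mathbb R^n$.

**(a)** Normalise the supremum to be $1$. Since $s>1+1/p$, we have $\operatorname{Lip}(g)\lesssim1$. Define $G_g$ with $(\tau,r)=(s,q)$. Using (F2) for radii $t\le\frac12$ and the Lipschitz bound for $t>\frac12$, we get $\sup_y\int_{[y\pm1]}G_g\lesssim1$. Lemma 5 and (7.1) now give (a).

**(b)** Necessity, here and in (c), is classical: test with a function locally equal to $x_1$ [RS, 5.3.1].

For sufficiency, multiply $g$ by a cutoff equal to $1$ on the range of $u$. Then apply (a) and the Gagliardo–Nirenberg embedding $F^s_{p,\infty}\cap L_\infty\subset W^1_{sp}$ [BM].

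**(c)** Let $u\in B^s_{p,q}\subset L_\infty$. We may again assume that $g$ has compact support.

The space $B^s_{p,q}$ embeds into spaces $F^{s_1}_{p_1,\infty}$ with $s_1>1+1/p_1$ and with $s_1p_1$ on either side of $sp$:

- For $s_1p_1<sp$, keep $p_1=p$ and lower $s$ slightly.
- For $s_1p_1>sp$, take $p_1$ slightly larger than $p$, and $s_1$ slightly smaller than $s-n/p+n/p_1$. This works because $s>n/p$.

Apply (7.1) and the embedding used in (b) to both pairs. We obtain $\delta>0$ such that, for every Borel function $G\ge0$,
$$\int_{\{2^k\le|\nabla u|<2^{k+1}\}}G(u)\,dx\le C_u\,2^{-ksp-\delta|k|}\int_{\mathbb R}G\qquad(k\in\mathbb Z). \tag{7.2}$$

With $C$ as in Lemma 5, put
$$\gamma_i=2^{is}\big\|\omega^N(g,[\,\cdot\pm C2^{1-i}])\big\|_{L_p(\mathbb R)}.$$
Then $\gamma\in\ell_q(\mathbb Z)$. For $i\to+\infty$ this is the oscillation characterisation of $B^s_{p,q}(\mathbb R)$, valid for $s>1/p$ [T2, 3.5.1]. For $i\to-\infty$, compact support gives $\gamma_i\lesssim2^{i(s-1/p)}$.

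By (7.2),
$$2^{jsp}\|W_j\|_p^p\le C_u\sum_{k\in\mathbb Z}2^{-\delta|k|}\gamma_{j-k}^p.$$
Hence $(2^{js}\|W_j\|_p)_j\in\ell_q$, and Lemma 5 gives $g(u)\in B^s_{p,q}$. ∎
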